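# A trace proof of Zarhin's theorem on hyperelliptic Jacobians with Mathieu or projective linear Galois group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zarhin proved that, in characteristic zero, the Jacobian of $y^2=f(x)$ has endomorphism ring $\mathbb Z$ when $\operatorname{Gal}(f)$ is a Mathieu group, or contains $\mathrm{PSL}_m(q)$, $m\ge3$, acting on projective space (with two pairs $(m,q)$ excluded). We give a short uniform proof with no excluded pairs. It replaces the theory of minimal projective representations by a computation of traces on one cyclic subgroup.

## 1. Introduction

Let $K$ be a field of characteristic zero. Let $f\in K[x]$ be separable of degree $n\ge5$, with set of roots $R$. Let $J$ be the Jacobian of $y^2=f(x)$, and let $\operatorname{End}(J)$ be its ring of endomorphisms over $\bar K$.

**Theorem.** *Suppose that $\operatorname{Gal}(f)$ contains a subgroup $G$ which, as a permutation group on $R$, is either*

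1. *the Mathieu group $M_n$, with $n\in\{11,12,22,23,24\}$; or*
2. *$\mathrm{PSL}_m(q)$ acting on $\mathbb P^{m-1}(\mathbb F_q)$, with $m\ge3$ and $q$ any prime power.*

*Then $\operatorname{End}(J)=\mathbb Z$.*

This contains all three main results of Zarhin's paper [Z1], namely Theorems 2.1, 2.3 and 2.5. It also covers $(m,q)=(3,4)$ and $(4,2)$, which are excluded there.

### Previous proofs

The proof in [Z1] passes to a minimal cover of $G$ and shows that this cover has no small projective representations. It uses:

- the theorems of Feit–Tits [FT] and Kleidman–Liebeck [KL];
- the degree bounds of Tiep–Zalesskii [TZ] and the character tables of the Atlas;
- Silverberg's theorem on fields of definition, Albert's classification, and the classification of endomorphism algebras of abelian surfaces.

Zarhin's earlier method of very simple representations treats $M_{11}$ and $M_{12}$ [Z2]. It also treats odd $q$ [Z3], using the bounds of Guralnick–Tiep and tables of Brauer characters. That method requires $J[2]$ to be irreducible, which fails for $M_{22}$, $M_{23}$, $M_{24}$ and for even $q$.

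Later, Zarhin [Z4] gave general conditions for $\operatorname{End}(J)\otimes\mathbb Q$ to be central simple, and studied finite perfect subgroups of its unit group. He also extended the Mathieu case to odd characteristic; see the survey [Z5]. Goodman [G] restricted the endomorphism algebra when the Galois group has an element of prime order $2\dim J+1$.

### What is new

The contribution is the proof, whose new ingredient is the elementary Lemma 1. A suitable cyclic group acts on the $2$-adic Tate module, and most of its elements have trace $-1$. Their traces on the endomorphism algebra are then rational integers dividing $1$. Averaging these traces forces the algebra to be $\mathbb Q$.

None of the results listed above is used. In particular, the auxiliary theory of "$g$-unbounded" groups in [Z1] is bypassed, and the Theorem follows instead from the Proposition below. Beyond textbook algebra and the standard facts recalled in §3, we use only the following:

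- The groups in the Theorem are simple and doubly transitive.
- The Mathieu groups are triply transitive.
- $|M_{22}|=22\cdot21\cdot960$.

These classical facts can be found in [DM].

Several supporting ideas are known, and we prove what we need of them. Step 1 of §3 is a short form of Zarhin's reduction [Z4, §1], which builds on an observation of Ribet and Mori. The use of factorizations of $2\dim J$ is modelled on [Z2]. Condition (A) for our groups is due to Klemm [Kl] and Mortimer [Mo]. The transvection argument for condition (B) is in the style of Landazuri–Seitz [LS].

## 2. The trace lemma

**Lemma 1.** *Let $V$ be a nonzero finite-dimensional vector space over an algebraically closed field $\Omega$ of characteristic zero. Let $D\subset\operatorname{End}(V)$ be a central simple $\mathbb Q$-algebra of dimension $d^2$ containing $\mathrm{id}_V$. Let $S\subset\mathrm{GL}(V)$ be a finite cyclic group normalizing $D$, and let $S_0\subset S$ be a subgroup of index $s$. Suppose that*

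$$\operatorname{tr}\sigma=-1\qquad\text{for all }\sigma\in S\setminus S_0 .$$

*Then $\dim V=de$ for an integer $e$, and each of $d,e$ is either $1$ or at least $s-1$.*

*Proof.* The simple algebra $A=D\otimes_{\mathbb Q}\Omega\cong \mathrm{Mat}_d(\Omega)$ embeds in $\operatorname{End}(V)$. So $\dim V=de$, the centralizer $B$ of $A$ is isomorphic to $\mathrm{Mat}_e(\Omega)$, and $\operatorname{End}(V)=A\otimes_\Omega B$.

The group $S$ acts by conjugation on $A$, and hence on $B$. For $\sigma\in S\setminus S_0$,

$$\operatorname{tr}(\sigma\mid A)\,\operatorname{tr}(\sigma\mid B)=\operatorname{tr}(\sigma\mid\operatorname{End}V)=\operatorname{tr}(\sigma)\operatorname{tr}(\sigma^{-1})=1 .$$

Both factors on the left are algebraic integers, since $\sigma$ has finite order. The first is rational, since $\sigma$ preserves $D$. Hence the second is rational too, and both are $\pm1$.

Let $E\cong\mathrm{Mat}_r(\Omega)$ be either $A$ or $B$. By Skolem–Noether, a generator of $S$ acts on $E$ by an inner automorphism. So the fixed algebra $E^S$ is the centralizer of a single $r\times r$ matrix, and $\dim E^S\ge r$. Summing traces over $S$ and over $S_0$ gives

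$$|S|\,r\le |S|\dim E^S=|S_0|\dim E^{S_0}+\sum_{\sigma\in S\setminus S_0}\operatorname{tr}(\sigma\mid E)\le |S_0|\,r^2+|S|-|S_0| .$$

Thus $sr\le r^2+s-1$, that is, $(r-1)(r-s+1)\ge0$. ∎

## 3. A criterion

Put $g=\dim J$, and write

$$n=2g+1+\varepsilon,\qquad \varepsilon\in\{0,1\}.$$

Identify $\mathbb F_2^R$ with the set of subsets of $R$. Write $[Y]$ for the class of a subset $Y$ in $\mathbb F_2^R/\{\varnothing,R\}$. Let $W$ be the subspace spanned by the classes $[a,b]$ of the two-element subsets. It has dimension $2g$, and $\operatorname{Sym}(R)$ acts on it faithfully.

Let $\Gamma=\operatorname{Gal}(\bar K/K)$, let $T\cong\mathbb Z_2^{2g}$ be the $2$-adic Tate module of $J$, and let $D=\operatorname{End}(J)\otimes\mathbb Q$. We use these standard facts; see [Z2, Theorem 5.1] for the first and [Mu, §19] for the others.

- $T/2T=J[2]\cong W$ as $\Gamma$-modules.
- $\operatorname{End}(J)$ is free of finite rank over $\mathbb Z$, and $D$ is a product of at most $g$ simple algebras.
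- The natural maps $\operatorname{End}(J)\otimes\mathbb F_2\to\operatorname{End}(J[2])$ and $D\otimes\mathbb Q_2\to\operatorname{End}(T\otimes\mathbb Q_2)$ are injective. They are $\Gamma$-equivariant, with $\Gamma$ acting on the targets by conjugation.

**Proposition.** *Suppose that $\operatorname{Gal}(f)$ contains a transitive simple group $G$ with the following properties.*

**(A)** *$\operatorname{End}_G(W)=\mathbb F_2$.*

**(B)** *Every proper subgroup of $G$ has index greater than $g$.*

**(C)** *There are a cyclic subgroup $S\subset G$ of odd order and a subgroup $S_0\subset S$ of index $s$ such that every element of $S\setminus S_0$ fixes exactly $\varepsilon$ roots, and $2g$ is not a product of two integers that are both at least $s-1$.*

*Then $\operatorname{End}(J)=\mathbb Z$.*

*Proof.* After replacing $K$ by a finite extension, we may assume that $\operatorname{Gal}(f)=G$.

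**Step 1: $D$ is central simple over $\mathbb Q$.** First we show:

$$\text{if a subgroup }\Delta\subset\Gamma\text{ maps onto }G,\text{ then }D^\Delta=\mathbb Q.\tag{1}$$

Indeed, the quotient $\operatorname{End}(J)/\operatorname{End}(J)^\Delta$ is torsion-free. So $\operatorname{End}(J)^\Delta\otimes\mathbb F_2$ embeds in $\operatorname{End}_G(W)=\mathbb F_2$, and $\operatorname{End}(J)^\Delta$ has rank one.

The group $\Gamma$ permutes the primitive central idempotents of $D$, of which there are at most $g$. The stabilizer of one of them has index at most $g$, so it maps onto $G$ by (B). By (1), that idempotent is $1$. Hence $D$ is simple.

The centre $F$ of $D$ is therefore a field. Its degree is at most $2g$, because the commutative semisimple algebra $F\otimes\mathbb Q_2$ acts faithfully on $T\otimes\mathbb Q_2$. So the kernel of $\Gamma\to\operatorname{Aut}(F)$ is a normal subgroup of index at most $2g<n\le|G|$. Its image in $G$ is a nontrivial normal subgroup, hence all of $G$. By (1), $F=\mathbb Q$.

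**Step 2: lifting $S$.** The image of $\Gamma$ in $\mathrm{GL}(T)$ is compact, and it maps onto $G$ with pro-$2$ kernel. Choose in it a preimage of a generator of $S$. The closed subgroup generated by this preimage is abelian, and is an extension of $S$ by a pro-$2$ group. Since $|S|$ is odd, its prime-to-$2$ part $\tilde S$ maps isomorphically onto $S$. The group $\tilde S$ normalizes $D$, because it lies in the image of $\Gamma$.

Let $\sigma\in\tilde S$ have image $h\in S$. The module $\mathbb F_2^R$ has a filtration whose factors are $W$ and $1+\varepsilon$ trivial lines. Therefore

$$(x-1)^{1+\varepsilon}\det(x-\sigma\mid T)\equiv\det(x-h\mid\mathbb Z^R)\pmod 2 .$$

The roots of both polynomials are roots of unity of odd order. Distinct such roots stay distinct in the residue field of $\bar{\mathbb Q}_2$, so the two polynomials are equal. Comparing the sums of their roots gives

$$\operatorname{tr}\sigma=\#\{\text{roots fixed by }h\}-1-\varepsilon .$$

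By (C), this is $-1$ whenever $h\notin S_0$.

**Step 3: conclusion.** Write $\dim_{\mathbb Q}D=d^2$. Apply Lemma 1 to $\tilde S$ acting on $V=T\otimes\bar{\mathbb Q}_2$. We get $2g=de$, where each of $d,e$ is $1$ or at least $s-1$. By (C), either $d=1$ or $e=1$.

Since $K$ has characteristic zero, the $g$-dimensional tangent space of $J_{\bar K}$ at the origin is a unital module over $D\otimes\bar K\cong\mathrm{Mat}_d(\bar K)$. Hence $d\le g$, and so $e\neq1$. Thus $d=1$, which means that $D=\mathbb Q$ and $\operatorname{End}(J)=\mathbb Z$. ∎

## 4. Proof of the Theorem

We check (A), (B) and (C) for the groups in the Theorem.

### 4.1. Condition (A)

Fix distinct $a,b\in R$. Let $L=\{a,b\}$ in the Mathieu case, and let $L$ be the line through $a$ and $b$ in the projective case. In both cases $L\ne R$.

The pointwise stabilizer $G_{a,b}$ is transitive on $R\setminus L$, and on $L\setminus\{a,b\}$ if this set is nonempty. In the Mathieu case this is triple transitivity. In the projective case, write $a=\langle e_1\rangle$ and $b=\langle e_2\rangle$. The matrices $\operatorname{diag}(1,\lambda,\lambda^{-1},1,\dots,1)$ are transitive on $L\setminus\{a,b\}$. Any vector outside $\langle e_1,e_2\rangle$ is the image of $e_3$ under an invertible linear map fixing $e_1$ and $e_2$, and rescaling the image of $e_1$ makes the determinant $1$.

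Let $\varphi\in\operatorname{End}_G(W)$, and write $\varphi[a,b]=[Y]$. The group $G_{a,b}$ preserves the partition $\{Y,R\setminus Y\}$. It fixes $a$, so it preserves both parts. Passing to the complement if necessary, we may therefore assume $Y\subset L$.

An element of $G$ exchanging $a$ and $b$ preserves $[Y]$ and $L$, hence also $Y$. So $Y$ is one of

$$\varnothing,\qquad\{a,b\},\qquad L,\qquad L\setminus\{a,b\}.$$

After adding the identity to $\varphi$ if necessary, either $Y=\varnothing$, or we are in the projective case and $Y=L$.

If $Y=\varnothing$, double transitivity gives $\varphi=0$. If $Y=L$, choose a third point $c\in L$. By double transitivity, $\varphi$ sends each of $[a,b]$, $[b,c]$, $[a,c]$ to $[L]$. These three classes sum to zero, while $3[L]=[L]\ne0$. This contradiction proves (A).

### 4.2. Conditions (B) and (C) for the Mathieu groups

Let $p=11$ if $n\in\{11,12,22\}$, and let $p=23$ if $n\in\{23,24\}$. Then $p>g$, and $p$ divides $n(n-1)$, hence $|G|$. Being simple, $G$ acts faithfully on the cosets of any proper subgroup. The index of that subgroup is therefore at least $p$, which proves (B).

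For (C) we take $S_0=1$.

If $n\ne22$, then $p=2g+1$. Let $S$ have order $p$. Its nonidentity elements are $p$-cycles, so they fix $n-p=\varepsilon$ roots. Moreover $(s-1)^2=4g^2>2g$.

If $n=22$, let $S$ have order $7$. Each nonidentity element fixes a root, because $7\nmid22$. It fixes only one, because a two-point stabilizer has order $960$, which is prime to $7$. Here $\varepsilon=1$ and $(s-1)^2=36>20=2g$.

### 4.3. Condition (B) for $\mathrm{PSL}_m(q)$

Here $n=(q^m-1)/(q-1)<2q^{m-1}$. Let $U\cong\mathbb F_q^{m-1}$ be the subgroup of $G$ given by the maps

$$(x,t)\mapsto(x+tv,\,t),\qquad v\in\mathbb F_q^{m-1},$$

of $\mathbb F_q^{m-1}\oplus\mathbb F_q$. It is normalized by $\mathrm{SL}_{m-1}(q)$. Since $m-1\ge2$, this group is transitive on the nonzero linear forms on $\mathbb F_q^{m-1}$, and so on the nontrivial complex characters of $U$.

Let $H$ be a proper subgroup of $G$. The permutation representation $\mathbb C[G/H]$ is faithful, so it contains a nontrivial character of $U$, and hence all of them. It also contains the trivial character. Thus $[G:H]\ge q^{m-1}>n/2>g$.

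### 4.4. Condition (C) for $\mathrm{PSL}_m(q)$

We use a Singer cycle. Put

$$k=m-\varepsilon,\qquad N=\frac{q^k-1}{q-1},\qquad c=\gcd(k,q-1).$$

If $\varepsilon=0$, then $N=n$ is odd. If $\varepsilon=1$, then $n$ is even, so $q$ is odd and $m$ is even. In both cases $N$ is odd and $k\ge3$.

The group $C$ of elements of $\mathbb F_{q^k}^{\times}$ of norm $1$ over $\mathbb F_q$ is cyclic of order $N$, and $|C\cap\mathbb F_q|=c$. Write $\mathbb F_q^m=\mathbb F_{q^k}\oplus\mathbb F_q^{\varepsilon}$. Let $C$ act by multiplication on the first summand and trivially on the second. The determinant is the norm, so this embeds $C$ in $\mathrm{SL}_m(q)$.

Let $S$ and $S_0$ be the images in $G$ of $C$ and $C\cap\mathbb F_q$. The kernel of $C\to G$ lies in $C\cap\mathbb F_q$, so $s=N/c$. An element of $C\setminus\mathbb F_q$ has no eigenvalue in $\mathbb F_q$ on the first summand. Its fixed points in $\mathbb P^{m-1}(\mathbb F_q)$ are therefore the one-dimensional subspaces of the second summand, and there are exactly $\varepsilon$ of them.

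It remains to check the condition on $2g$. Since $N\ge q^{k-1}+q+1$ and $c\le q-1$, we have $s-1>q^{k-1}/c$. Also $2g<q^m/(q-1)$. Hence $(s-1)^2>2g$ as soon as

$$c^2\le(q-1)\,q^{\,m-2-2\varepsilon}.\tag{2}$$

If the exponent $m-2-2\varepsilon$ is positive, then (2) follows from $c\le q-1$. Otherwise $m=4$, $q$ is odd and $c=\gcd(3,q-1)$. Then (2) reads $c^2\le q-1$, which fails only for $q=7$. In that case $s=19$, and $2g=398=2\cdot199$ is not a product of two integers that are both at least $18$.

This proves (C), and the Theorem follows from the Proposition. ∎

**Remark.** The Proposition also gives Zarhin's theorem [Z0] that $\operatorname{End}(J)=\mathbb Z$ when $\operatorname{Gal}(f)\supset A_n$ and $n\ge5$. Triple transitivity gives (A) as in §4.1. Simplicity and $|A_n|>g!$ give (B). For (C), take $S$ generated by a $(2g+1)$-cycle and $S_0=1$.
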